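\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\Hx}{\hat x}
\newcommand{\Ht}{\hat t}
\newcommand{\amp}[1]{\langle #1\rangle}
\renewcommand{\d}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

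\title{Convective Turing bifurcation by continuation of the critical eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wheeler and Zumbrun that small periodic traveling waves
near a convective Turing bifurcation exist, are unique, and agree asymptotically in shape and speed
with plane waves of the complex Ginzburg-Landau equation. One application of the implicit function
theorem continues the critical eigenvalue of the Fourier symbol to nonzero amplitude. Traveling
waves are the zeros of the real part of this continuation, which is monotone in the amplitude.
The argument treats quasilinear systems of all orders at once, extends to fully nonlinear and
nonlocal systems, and gives the exact band of wave numbers for which waves exist.
\end{abstract}

\maketitle

\section{Introduction}
In this paper, we simplify the existence theory for patterns arising from a Turing instability
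\cite{T} in systems with convection. The weakly nonlinear theory of \cite{E,NW,SS} predicts a band
of small periodic traveling waves, with amplitudes and speeds given by a complex Ginzburg-Landau
equation. Wheeler and Zumbrun \cite{WZ} proved this prediction for general systems
\begin{equation}\label{std}
u_t=L(\mu)u+\cN(u,\mu),\qquad L(\mu)=\sum_{j=0}^m\cL_j(\mu)\d_x^j,\qquad u\in\RR^n,\quad m\geq1,
\end{equation}
by computing a Lyapunov-Schmidt reduction and matching it with a multiscale expansion.
We show that the reduction and the matching of its linear terms can be avoided.

Throughout, the $\cL_j$ are real matrices depending smoothly on $\mu$. Until Section \ref{s:general},
the nonlinearity is {\it quasilinear}:
\begin{equation}\label{quasi}
\cN(u,\mu)=b(u,\dots,\d_x^{m-1}u,\mu)\,\d_x^mu+g(u,\dots,\d_x^{m-1}u,\mu),
\end{equation}
with $b$, $g$ smooth and vanishing at $u=0$ to first and second order, respectively.
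The Turing conditions, stated in Hypothesis \ref{hyp:T} below, say that the symbol
$S(k,\mu)=\sum_j\cL_j(\mu)(ik)^j$ loses stability through one simple eigenvalue $\tl(k,\mu)$ at a
wave number $k_*>0$. We write
$$
p=(k,\mu),\qquad p_*=(k_*,0),\qquad \tl(p_*)=i\Omega_*,\qquad \tl_k=ic,
$$
where $\Omega_*$ and $c$ are real and subscripts on $\tl$ denote derivatives at $p_*$.
We fix right and left eigenvectors $r$, $\ell$ of $S(p_*)$ for the eigenvalue $i\Omega_*$, with $\ell r=1$.

\subsection{Ginzburg-Landau approximation}
For $\mu=\e^2$, one looks for approximate solutions
\begin{equation}\label{form}
U^\e=\e\Re\big(A(\Hx,\Ht)e^{i\xi}r\big)+\cO(\e^2),\qquad
\xi=k_*x+\Omega_*t,\quad \Hx=\e(x+ct),\quad \Ht=\e^2t,
\end{equation}
in which $A$ solves the complex Ginzburg-Landau equation
\begin{equation}\label{cGL}
A_{\Ht}=-\tfrac12\tl_{kk}A_{\Hx\Hx}+\tl_\mu A+\gamma|A|^2A.
\end{equation}
The Landau constant $\gamma$ is defined in \eqref{gamma}. A plane wave
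$A=\alpha e^{i(\kappa\Hx+\omega\Ht)}$, $\alpha\neq0$, solves \eqref{cGL} exactly when
\begin{equation}\label{nld}
i\omega=\tl_\mu+\tfrac12\tl_{kk}\kappa^2+\gamma|\alpha|^2.
\end{equation}
In the supercritical case $\Re\gamma<0$, this is solvable for
$\kappa^2<\kappa_E^2:=-2\Re\tl_\mu/\Re\tl_{kk}$, with
\begin{equation}\label{alphaomega}
|\alpha|^2=\frac{\Re\tl_\mu}{|\Re\gamma|}\Big(1-\frac{\kappa^2}{\kappa_E^2}\Big),\qquad
\omega=\Im\big(\tl_\mu+\tfrac12\tl_{kk}\kappa^2+\gamma|\alpha|^2\big).
\end{equation}

\subsection{Main results}
We prove both main theorems of \cite{WZ}. The first is classical, and shows that \eqref{cGL}, with
our $\gamma$, is the amplitude equation of \eqref{std}. The second is our main object.

\begin{theorem}[Expansion \cite{NW,SS,M,WZ}]\label{t:exp}
Assume Hypothesis \ref{hyp:T}. Let $A$ be a smooth solution of \eqref{cGL} on $\RR\times[0,T]$,
bounded together with its $\Hx$-derivatives up to order $m+3$. Then there is a smooth $U^\e$ of the
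form \eqref{form} such that
$$
U^\e_t-L(\e^2)U^\e-\cN(U^\e,\e^2)=\cO(\e^4)
\quad\text{uniformly for } x\in\RR,\ 0\leq t\leq T/\e^2.
$$
\end{theorem}

By a {\it wave} we mean a solution $U(kx+\Omega t)\not\equiv0$ of \eqref{std} with $U$
$2\pi$-periodic. We call it {\it $\delta$-small} if $\|U\|_{H^m}$, $|k-k_*|$ and $|\Omega-\Omega_*|$
are all less than $\delta$.

\begin{theorem}[Existence \cite{WZ}]\label{t:main}
Assume Hypotheses \ref{hyp:T} and \ref{hyp:E}, and $\Re\gamma<0$. There is $\delta>0$, and for
every $\nu_0>0$ there is $\e_0>0$, such that the following hold for $\mu=\e^2$, $0\leq\e<\e_0$.
\begin{enumerate}
\item[(i)] For $|k-k_*|<\delta$, a $\delta$-small wave $\bar U^\e(kx+\bar\Omega t)$ exists if and
only if $\Re\tl(k,\e^2)>0$. Its frequency is unique, and its profile is unique up to translation.
\item[(ii)] If $\e>0$ and $k=k_*+\e\kappa$ with $\kappa^2\leq(1-\nu_0)\kappa_E^2$, this wave exists.
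For $\alpha\in\CC$ and $\omega$ as in \eqref{alphaomega}, a suitable translate satisfies, uniformly
in $\kappa$,
\begin{equation}\label{soln}
\begin{aligned}
\bar U^\e(z)&=\big(\tfrac12\e\alpha e^{iz}r+c.c.\big)+\cO(\e^2)\quad\text{in }H^m,\\
\bar\Omega&=\Omega_*+\e\kappa\Im\tl_k+\e^2\omega+\cO(\e^3).
\end{aligned}
\end{equation}
\item[(iii)] There is no $\delta$-small wave with $k=k_*+\e\kappa$ and $\kappa^2\geq(1+\nu_0)\kappa_E^2$.
\item[(iv)] If \eqref{std} is invariant under $x\to-x$, then $\bar\Omega=0$. Moreover, $r$ may be
chosen real, and then $\bar U^\e$ is even for $\alpha\in\RR$.
\end{enumerate}
\end{theorem}

Parts (ii)--(iv), with uniqueness, are \cite[Theorem 1.3]{WZ}. The criterion in (i) also decides the
wave numbers between the two ranges. Part (iv) includes systems containing only even derivatives and
even powers of odd derivatives.

The idea of the proof is as follows. Write the equation for a profile as $F(U,p)=\Omega U'$, and
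add an artificial growth rate:
\begin{equation}\label{idea}
F(U,p)=(\Re\Lambda)U+(\Im\Lambda)U',\qquad \Lambda\in\CC.
\end{equation}
On the first harmonic, the linear part of \eqref{idea} is the eigenvalue problem for $S(p)$.
Since $\tl$ is simple, it continues to solutions of any small amplitude $a$, and we find
\begin{equation}\label{disp}
\Lambda(a,p)=\tl(p)+\gamma a^2+\cO\big(a^2(|a|+|p-p_*|)\big).
\end{equation}
Waves correspond to $\Lambda=i\Omega$. Existence and uniqueness hold because $\Re\Lambda$ decreases
in $a\geq0$, and \eqref{nld} is the Taylor expansion of $\Lambda=i\Omega$.

\begin{remark}[Earlier work]
The proof in \cite{WZ} eliminates the noncritical modes, expands the reduced equation, recognizes
$\tl_{kk}$ among its coefficients by second-order perturbation theory, and then solves for amplitude
and speed in turn. Other routes are spatial dynamics \cite[\S6.1]{M} and, at fixed $k$, center
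manifold reduction or equivariant Hopf bifurcation \cite{GSS}, \cite[\S1.1]{WZ2}. These too produce
a reduced equation, which must be identified with \eqref{nld} and solved. The method of Crandall and
Rabinowitz \cite{CR1,CR2} avoids reduction by solving for $(\mu,\Omega)$ in terms of the amplitude.
It needs a transversality computation, and here the result would have to be expanded in $(a,k)$ and
inverted. With $\Lambda$ as the unknown these steps disappear, since \eqref{disp} contains the exact
function $\tl(p)$. No derivative of $S$ with respect to $k$ or $\mu$ is ever computed.

The ingredients are old, and our contribution is their combination. Division by the amplitude, and
the estimate in Lemma \ref{l:all}, follow \cite{CR1,CR2}. The half-period shift is standard in Hopf
bifurcation. Expanding a complex frequency in the amplitude, and only afterward requiring it to be
real, is the formal ``method of false problems'' of Reynolds and Potter \cite{RP}; see also Herbert
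\cite{H}. The use of a wave-number-dependent eigenvector in Section \ref{s:multi} is standard in
modulation theory \cite{SU,BS}.
\end{remark}

\begin{remark}[Comparison of statements]
The statement of \cite[Theorem 1.3]{WZ} lists only the Turing conditions, but our other assumptions
are in force there. Supercriticality is imposed in \cite[\S1.1]{WZ}, wave number and speed are
taken near their critical values in \cite[\S4]{WZ}, and Hypothesis \ref{hyp:E} follows from
\cite[Hypothesis 2 and Remark 4.4]{WZ}. Remarks \ref{r:ell} and \ref{r:speed} explain the role of
the last two.

We have also corrected some misprints in the arXiv version: the sign of $\tl_{kk}$ in
\eqref{nld}--\eqref{alphaomega} and in $\kappa_E^2$, a missing $\Im$ in \eqref{soln}, the inclusion
of $\e=0$ in (ii), and a factor $2$ in the formula for $\gamma$. To check the last, note that
$u_t=-(1+\d_x^2)^2u+\mu u-u^3$ with $r=1$ has $\gamma=-3/4$.
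\end{remark}

\subsection{Discussion and open problems}
Theorem \ref{t:exp} bounds a truncation error. For the distance to true solutions in the quasilinear
case, see \cite{BS}. For higher-order and nonlocal versions of the formal expansion, which we do not
revisit, see \cite[\S5]{WZ}. Stability of the waves is studied in \cite{WZ1}, and systems with
conservation laws in \cite{WZ2}. It would be interesting to know whether a continuation like
\eqref{idea} can shorten those analyses as well.

\section{Preliminaries}\label{s:prelim}
The first hypothesis is (H2)--(H4) of \cite{WZ}. Their (H1), stability for $\mu<0$, is not needed.

\begin{hypothesis}\label{hyp:T}
{\rm(a)} For some $k_*>0$, $S(k_*,0)$ has an algebraically simple eigenvalue $i\Omega_*\in i\RR$.
Its other eigenvalues, and all eigenvalues of $S(k,0)$ for $k\neq\pm k_*$, have negative real part.

{\rm(b)} The continuation $\tl(p)$ of $i\Omega_*$ satisfies $\Re\tl_\mu>0$, $\Re\tl_k=0$ and
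$\Re\tl_{kk}<0$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:E}
If $m\geq2$, $\cL_m(0)$ is invertible. If $m=1$, $k_*\cL_1(0)-\Omega_*I$ is invertible.
\end{hypothesis}

By simplicity, $\tl(p)$ and its eigenvector $r(p)$, normalized by $\ell r(p)=1$, are smooth near $p_*$.

Let $\TT=\RR/2\pi\ZZ$, $X=H^m(\TT;\RR^n)$ and $Y=L^2(\TT;\RR^n)$. Let $F(U,p)$ be the right side of
\eqref{std} evaluated on $U(z)$, with $\d_x$ replaced by $k\d_z$. Waves are the nonzero solutions of
\begin{equation}\label{profile}
F(U,p)=\Omega U'.
\end{equation}
The map $F$ commutes with translations, $F(0,p)=0$, and $F_U(0,p)$ multiplies the $j$th Fourier
coefficient by $S(jk,\mu)$. Moreover, $F:X\times\RR^2\to Y$ is smooth. Indeed, in \eqref{quasi} the
derivatives of order less than $m$ are bounded maps $X\to C(\TT)$, composition with a smooth function
is smooth on $C(\TT)$ by Taylor's theorem, and multiplication $C(\TT)\times L^2\to L^2$ is bounded.
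Under Hypothesis \ref{hyp:E}, small waves are classical: \eqref{profile} can be solved for $U^{(m)}$,
so $U$ is smooth.

Define the {\it amplitude} of $U\in Y$, and the critical mode of amplitude $\zeta\in\CC$, by
$$
\amp U=\frac1\pi\int_0^{2\pi}e^{-iz}\,\ell U(z)\,dz,\qquad
\phi_\zeta=\Re(\zeta e^{iz}r),\qquad \phi=\phi_1.
$$
Then $\amp{\phi_\zeta}=\zeta$, $\phi_\zeta=(\Re\zeta)\phi+(\Im\zeta)\phi'$, and
$\amp{U(\cdot+\theta)}=e^{i\theta}\amp U$. Let $X_0\subset X$ and $Y_0\subset Y$ be the subspaces of
amplitude zero, and put
$$
M=F_U(0,p_*)-\Omega_*\d_z .
$$

\begin{lemma}\label{l:M}
Under Hypothesis \ref{hyp:T}, $M\phi=0$, $\amp{MU}=0$ for all $U\in X$, and $M$ is invertible,
harmonic by harmonic, on trigonometric polynomials of amplitude zero. If Hypothesis \ref{hyp:E} also
holds, then $M:X_0\to Y_0$ is an isomorphism.
\end{lemma}

\begin{proof}
$M$ has multiplier $M_j=S(jk_*,0)-ij\Omega_*I$, with $M_{-j}=\overline{M_j}$. By Hypothesis
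\ref{hyp:T}(a), $M_j$ is invertible for $j\neq\pm1$, while $M_1r=0$, $\ell M_1=0$, and $M_1$ is
invertible on $\ker\ell$. This proves the first assertions. Under Hypothesis \ref{hyp:E},
$(ij)^{-m}M_j$ has an invertible limit as $|j|\to\infty$. Hence $|M_j^{-1}|\leq C|j|^{-m}$ for large
$|j|$, and Parseval's identity gives the last assertion.
\end{proof}

Write $F(U,p_*)=F_U(0,p_*)U+\cQ(U,U)+\cC(U,U,U)+\cO(\|U\|_X^4)$, with $\cQ$ and $\cC$ symmetric
multilinear maps. They commute with translations. Since $\phi(\cdot+\pi)=-\phi$, the function
$\cQ(\phi,\phi)$ is $\pi$-periodic and so has amplitude zero. We may therefore define
\begin{equation}\label{gamma}
\psi=-M^{-1}\cQ(\phi,\phi),\qquad \gamma=\amp{2\cQ(\phi,\psi)+\cC(\phi,\phi,\phi)}.
\end{equation}

\begin{remark}\label{r:ell}
Theorem \ref{t:main} is false if Hypothesis \ref{hyp:E} is omitted. For
$(q,v)\in\CC\times\RR\cong\RR^3$, consider
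$$
q_t=(\d_x-i)^2q+\mu q-|q|^2q,\qquad v_t=-v-|q|^2v_{xx}.
$$
The symbol has eigenvalues $\mu-(k\mp1)^2$ and $-1$, so all Turing conditions of \cite{WZ} hold with
$k_*=1$. For $r=(1,-i,0)^T$ we have $\gamma=-1$. But when $\e=1/j$ with $j$ a positive integer,
$(q,v)=(\e e^{ix},\eta\cos jx)$ is a steady solution for every $\eta\in\RR$, and uniqueness fails.
\end{remark}

\section{Multiscale expansion}\label{s:multi}
This section is not used in the proof of Theorem \ref{t:main}.

\begin{proof}[Proof of Theorem \ref{t:exp}]
We work with functions of $(\xi,\Hx,\Ht)$, on which
$$
\d_x=k_*\d_\xi+\e\d_{\Hx},\qquad \d_t=\Omega_*\d_\xi+\e c\,\d_{\Hx}+\e^2\d_{\Ht}.
$$
The maps $M$, $\cQ$, $\cC$ and $\amp{\cdot}$ act in $\xi$. Put $D=-i\d_{\Hx}$. Let
$\lambda^\e(\kappa)$ and $r^\e(\kappa)$ be the second-order Taylor polynomials in $\e$ of $\tl(p)$ and
$r(p)$ at $p=(k_*+\e\kappa,\e^2)$. Then \eqref{cGL} says exactly that
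$$
\d_t(e^{i\xi}A)=e^{i\xi}\big(\lambda^\e(D)A+\e^2\gamma|A|^2A\big),
$$
while $L(\e^2)e^{i\xi}=e^{i\xi}S(k_*+\e D,\e^2)$ on functions of $(\Hx,\Ht)$. The expression
$\big(S(k_*+\e\kappa,\e^2)-\lambda^\e(\kappa)\big)r^\e(\kappa)$ is a polynomial in $\kappa$ of degree
at most $m+3$. It is $\cO(\e^3)$ for each $\kappa$ by the eigenvalue equation, so its coefficients are
$\cO(\e^3)$. Substituting $D$ for $\kappa$, we see that
$v:=\Re(e^{i\xi}r^\e(D)A)=\phi_A+\cO(\e)$ satisfies
\begin{equation}\label{lin}
(\d_t-L(\e^2))v=\e^2\phi_{\gamma|A|^2A}+\cO(\e^3).
\end{equation}

Next let $\psi_A=-M^{-1}\cQ(\phi_A,\phi_A)$, and let $\cN_2$ be the quadratic part of
$\cN(\cdot,0)$. Both $\psi_A$ and $\cN_2(v)$ contain only the harmonics $0,\pm2$. By the definition
of $\psi_A$, the terms of order $\e^0$ cancel in
\begin{equation}\label{quad}
(\d_t-L(\e^2))\psi_A-\cN_2(v)=\e E+\cO(\e^2),
\end{equation}
and the coefficient $E$ contains only these harmonics. In particular, $\amp E=0$.

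Take $U^\e=\e v+\e^2\psi_A+\e^3w$. By \eqref{lin}, \eqref{quad} and Taylor expansion of $\cN$, its
truncation error is $\e^3(H-Mw)+\cO(\e^4)$, where
$$
H=\phi_{\gamma|A|^2A}+E-2\cQ(\phi_A,\psi_A)-\cC(\phi_A,\phi_A,\phi_A).
$$
If $A=|A|e^{i\theta}$, then $\phi_A=|A|\phi(\cdot+\theta)$ and $\psi_A=|A|^2\psi(\cdot+\theta)$.
Hence $\amp H=0$ by \eqref{gamma}, and we choose $w=M^{-1}H$. Finally, $v$, $\psi_A$ and $w$ are
trigonometric polynomials whose coefficients are polynomials in $A$, $A_{\Hx}$, $A_{\Hx\Hx}$ and their
conjugates. Once $\Ht$-derivatives are removed by \eqref{cGL}, all remainders involve at most $m+3$
derivatives of $A$, so the bounds are uniform.
\end{proof}

\section{Continuation of the critical eigenvalue}\label{s:cont}
In this section we assume Hypotheses \ref{hyp:T} and \ref{hyp:E}, and measure $p-p_*$ in the maximum norm.

\subsection{The nonlinear eigenvalue}
Putting $U=aV$ in \eqref{idea} and dividing by $a\in\RR$ gives
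\begin{equation}\label{eig}
G(V,a,p)=(\Re\Lambda)V+(\Im\Lambda)V',\qquad \amp V=1,
\end{equation}
where $G(V,a,p)=\int_0^1F_U(\tau aV,p)V\,d\tau$ is smooth and equals $a^{-1}F(aV,p)$ for $a\neq0$.

\begin{proposition}\label{p:eig}
There are $\delta_0>0$ and a ball $B\subset X\times\CC$ centered at $(\phi,i\Omega_*)$ such that, for
$|a|,|p-p_*|\leq\delta_0$, problem \eqref{eig} has exactly one solution $(V,\Lambda)(a,p)$ in $B$.
It depends smoothly on $(a,p)$, and
\begin{equation}\label{three}
\Lambda(0,p)=\tl(p),\qquad \Lambda(-a,p)=\Lambda(a,p),\qquad \d_a^2\Lambda(0,p_*)=2\gamma.
\end{equation}
In particular, \eqref{disp} holds.
\end{proposition}

\begin{proof}
At $(a,p)=(0,p_*)$, the pair $(\phi,i\Omega_*)$ solves \eqref{eig}. The linearization there with
respect to $(V,\Lambda)\in(\phi+X_0)\times\CC$ is the real-linear map
$$
X_0\times\CC\to Y,\qquad (W,\zeta)\mapsto MW-\phi_\zeta .
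$$
It is an isomorphism by Lemma \ref{l:M}, since $Y=Y_0\oplus\{\phi_\zeta:\zeta\in\CC\}$. The implicit
function theorem gives existence, uniqueness and smoothness.

At $a=0$, the pair $\big(\Re(e^{iz}r(p)),\tl(p)\big)$ solves \eqref{eig}, and it lies in $B$ if
$\delta_0$ is small. Also, $(V,\Lambda,a)\mapsto(-V(\cdot+\pi),\Lambda,-a)$ preserves both \eqref{eig}
and $B$. Uniqueness gives the first two identities in \eqref{three}.

For the third, take $p=p_*$ and write
$$
\Lambda=i\Omega_*+\beta a^2+\cO(a^4),\qquad U=aV=a\phi+a^2U_2+a^3U_3+\cO(a^4),
$$
where $U_2,U_3\in X_0$ because $\amp U=a$. Multiplied by $a$, equation \eqref{eig} becomes
$$
MU+\cQ(U,U)+\cC(U,U,U)=a^3\phi_\beta+\cO(a^4).
$$
Order $a^2$ gives $U_2=\psi$. Order $a^3$ gives
$MU_3+2\cQ(\phi,\psi)+\cC(\phi,\phi,\phi)=\phi_\beta$, and taking amplitudes yields $\beta=\gamma$.
Now \eqref{disp} is Taylor's formula in $a$.
\end{proof}

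If $a>0$ and $\Lambda(a,p)=i\Omega$ is imaginary, then $aV(a,p)$ is a wave with frequency $\Omega$.
Conversely, every wave has a translate with $\amp U\geq0$, and we have the following.

\begin{lemma}\label{l:all}
There is $\delta\in(0,\delta_0)$ such that, for $|\mu|<\delta$, every $\delta$-small wave with
$a:=\amp U\geq0$ satisfies $0<a\leq\delta_0$, $U=aV(a,p)$ and $i\Omega=\Lambda(a,p)$.
\end{lemma}

\begin{proof}
By \eqref{profile}, $MU=(\Omega-\Omega_*)U'-\big(F(U,p)-F_U(0,p_*)U\big)$, so
$\|MU\|_Y\leq C\delta\|U\|_X$. Since $M\phi=0$ and $U-a\phi\in X_0$, Lemma \ref{l:M} gives
$$
\|U-a\phi\|_X\leq C\delta\|U\|_X\leq C\delta\big(\|U-a\phi\|_X+a\|\phi\|_X\big).
$$
For small $\delta$ it follows that $\|U-a\phi\|_X\leq C'\delta a$. As $U\neq0$, we get $a>0$, and
clearly $a\leq C\delta$. Thus, for small $\delta$, $(U/a,i\Omega)$ is a solution of \eqref{eig} in $B$
with $a\leq\delta_0$, and Proposition \ref{p:eig} applies.
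\end{proof}

\subsection{Existence of waves}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume $\nu_0<1$. Decrease $\delta_0$ so that $\Re\d_a^2\Lambda\leq\Re\gamma<0$ and
$\Re\d_k^2\tl<0$ for $|a|,|p-p_*|\leq\delta_0$, and then take $\delta$ from Lemma \ref{l:all}.
Since $\d_a\Lambda(0,p)=0$, the function $\Re\Lambda(\cdot,p)$ decreases strictly on $[0,\delta_0]$
from the value $\Re\tl(p)$, and
\begin{equation}\label{mono}
\Re\Lambda(a,p)\leq\Re\tl(p)+\tfrac12(\Re\gamma)a^2.
\end{equation}
It therefore has at most one positive zero, and none if $\Re\tl(p)\leq0$. By Lemma \ref{l:all}, this
proves uniqueness and the ``only if'' part of (i). It also settles $\e=0$, since $\Re\tl(k,0)\leq0$.

Let $\e>0$ and $p=(k_*+\e\kappa,\e^2)$. Uniformly for $\kappa^2\leq2\kappa_E^2$,
\begin{equation}\label{taylor}
\tl(p)=i(\Omega_*+\e\kappa c)+\e^2\big(\tl_\mu+\tfrac12\tl_{kk}\kappa^2\big)+\cO(\e^3),
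\end{equation}
so $\Re\tl(p)=\e^2(1-\kappa^2/\kappa_E^2)\Re\tl_\mu+\cO(\e^3)$. For small $\e$, this is positive when
$\kappa^2\leq(1-\nu_0)\kappa_E^2$ and negative when $\kappa^2=(1+\nu_0)\kappa_E^2$. By concavity in
$k$, it remains negative for all larger $\kappa^2$ with $|k-k_*|<\delta$. This proves (iii).

Suppose now that $|k-k_*|<\delta$ and $\Re\tl(p)>0$. Then $\kappa^2<2\kappa_E^2$, so
$\Re\tl(p)=\cO(\e^2)$. By \eqref{mono} and the intermediate value theorem, $\Re\Lambda(\cdot,p)$ has a
positive zero $a=\cO(\e)$. It gives a wave
$$
U=aV(a,p)=a\phi+\cO(\e^2),\qquad \bar\Omega=\Im\Lambda(a,p)=\Omega_*+\cO(\e),
$$
which is $\delta$-small for small $\e$. This completes (i).

In the range of (ii), equations \eqref{disp}, \eqref{taylor} and \eqref{nld} give
$$
i\bar\Omega=\Lambda(a,p)=i(\Omega_*+\e\kappa c+\e^2\omega)+\gamma\big(a^2-\e^2|\alpha|^2\big)+\cO(\e^3).
$$
The real part shows that $a^2-\e^2|\alpha|^2=\cO(\e^3)$. The imaginary part then gives the formula for
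$\bar\Omega$. By \eqref{alphaomega}, $|\alpha|$ is bounded below in terms of $\nu_0$, so
$a=\e|\alpha|+\cO(\e^2)$. Hence $\bar U^\e:=U(\cdot+\arg\alpha)$ satisfies \eqref{soln}.

In case (iv), $S(k,\mu)=S(-k,\mu)=\overline{S(k,\mu)}$ is real. Since $i\Omega_*$ is the only
imaginary eigenvalue of $S(p_*)$, we have $\Omega_*=0$, and $r$, $\ell$ may be chosen real. Then
$U(-z)$ is a $\delta$-small wave with frequency $-\bar\Omega$ and the same amplitude $a$. By Lemma
\ref{l:all}, $U(-z)=U(z)$ and $-\bar\Omega=\bar\Omega$. Translation by $\arg\alpha\in\{0,\pi\}$
preserves evenness.
\end{proof}

\begin{remark}\label{r:speed}
Some restriction on $k$ is needed in (iii), because $U(2z)$ with $(k/2,\Omega/2)$ describes the same
solution as $U(z)$ with $(k,\Omega)$. For parabolic systems, meaning that $m$ is even and
$i^m\cL_m(0)$ is stable, it is enough that $\|U\|_X$ and $\mu$ be sufficiently small and that $k$ lie
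in a fixed compact set $K\subset(k_*/2,\infty)$. No condition on $\Omega$ is then required.

Indeed, for $(k,\Omega)\in K\times\RR$ at distance at least $\delta$ from $(k_*,\Omega_*)$,
$$
\big|(S(jk,0)-ij\Omega I)^{-1}\big|\leq C(1+|j|)^{-m}.
$$
For large $|j|$ this holds because the resolvent of $i^m\cL_m(0)$ is bounded on $i\RR$. For each
remaining $j$ it follows from Hypothesis \ref{hyp:T}(a) and compactness, the inverse being bounded as
$|\Omega|\to\infty$. A small solution of \eqref{profile} with such $(k,\Omega)$ therefore satisfies
$\|U\|_X\leq C(\|U\|_X+|\mu|)\|U\|_X$, and so vanishes.
\end{remark}

\section{More general nonlinearities}\label{s:general}
Section \ref{s:cont} uses only Hypothesis \ref{hyp:T}, Lemma \ref{l:M}, and the properties of $F$
listed after \eqref{profile}. Lemma \ref{l:M} uses Hypothesis \ref{hyp:E} only to bound $M_j^{-1}$.
We have therefore also proved the following.

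\begin{corollary}
Let $m\geq1$ and $s\geq0$ be real, $X=H^{s+m}(\TT;\RR^n)$ and $Y=H^s(\TT;\RR^n)$. Let $F$ be a smooth
map from a neighborhood of $(0,p_*)$ in $X\times\RR^2$ to $Y$, commuting with translations, with
$F(0,p)=0$. Suppose that $F_U(0,p)$ has multiplier $S(jk,\mu)$, where $S$ satisfies Hypothesis
\ref{hyp:T}, that $|M_j^{-1}|\leq C|j|^{-m}$ for large $|j|$, and that $\Re\gamma<0$. Then the
conclusions of Theorem \ref{t:main} hold for \eqref{profile}, with $X$ in place of $H^m$.
\end{corollary}

With $s=1$, this covers fully nonlinear smooth functions $\cN(u,\dots,\d_x^mu,\mu)$ of quadratic order,
since composition with a smooth function is smooth on $H^1(\TT)$. With $s=0$, it covers the nonlocal
nonlinearities of \cite[Hypothesis 3]{WZ}, which are smooth and translation invariant by assumption.
The operator $L$ may also be a real Fourier multiplier satisfying the stated spectral conditions and
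the usual bounds $|\d_k^h\d_\mu^lS|\leq C_{h,l}(1+|k|)^{m-h}$. These bounds make every
$(k,\mu)$-derivative of $S(jk,\mu)$ of size $\cO((1+|j|)^m)$ near $p_*$, which gives the required
smoothness.

\end{document}
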